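\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Fq}{\FF_q}
\newcommand{\Fqbar}{\overline{\FF}_q}
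\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Pbar}{\overline{\calP}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\fraksl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Curves of genus $5$ and $6$ with many points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Serre asked whether, for each fixed genus, every finite field $\Fq$ carries a
curve whose number of points is within a constant of the Weil upper bound.
Equidistribution gives curves within $o(\sqrt q)$ of the bound. We show that
there are curves within $O(q^{5/18})$ of the bound in genus $5$ for every odd
$q$, and in genus $6$ for every $q$ coprime to~$6$.

The Jacobians of our curves are built from three elliptic curves whose
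parameters have product~$1$. The main step is to show that the multiplicative
convolution of two high symmetric powers of certain hypergeometric local
systems has no small constituents of the kind that would obstruct square-root
cancellation.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Let $q$ be a prime power, and write $N_q(g)$ for the largest value of
$\#C(\Fq)$ as $C$ runs through the genus-$g$ curves over~$\Fq$. (Our curves
are smooth, projective, and geometrically connected.) Weil proved that
\[ N_q(g)\le q+1+2g\sqrt q, \]
and Serre~\cite{Serre1983} showed that $2\sqrt q$ may be replaced here by its
integer part. The amount by which a curve misses this sharper bound is called
its \emph{defect}. Serre asked whether, for fixed~$g$, the smallest defect of
a genus-$g$ curve over $\Fq$ stays bounded as $q$ varies;
see~\cite{Serre2020} and the introduction to~\cite{BHLR}.

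The answer is yes for $g=1$, by work of Deuring (see~\cite{Waterhouse}), and
for $g=2$, by work of Serre~\cite{Serre1983}. For $g=3$, Lauter and
Serre~\cite{Lauter} showed that some curve always comes within $3$ of either
the upper or the lower bound. Once $g\ge4$, most principally polarized abelian
varieties are not Jacobians, and the arguments used in small genus break down.
Bergstr\"om, Howe, Lorenzo Garc\'\i a, and Ritzenthaler~\cite{BHLR} deduce
from the equidistribution theorems of Katz and Sarnak~\cite{KatzSarnak} that
for every fixed $g$ the smallest defect is $o(\sqrt q)$. For genus $4$ through
$7$, Howe~\cite{Howe2016,Howe2017} gives algorithms that find curves of small
defect in practice, but it is not proved that they always do so.

In this paper we prove the following bound in genus $5$ and~$6$.

\begin{theorem}
\label{T:main}
There is an absolute constant $c$ with the following property. Suppose that
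$g=5$ and $q$ is odd, or that $g=6$ and $q$ is coprime to~$6$. Then
\[ N_q(g)\ge q+1+2g\sqrt q-c\,q^{5/18}. \]
\end{theorem}

The theorem is unconditional, and it holds in particular for every prime
$q>3$. It does not answer Serre's question, which asks for the exponent $0$ in
place of $5/18$.

In Section~\ref{S:families} we write down two-parameter families of curves of
genus $5$ and~$6$. As in~\cite{Howe2016}, the curves are fiber products of two
double covers of the line, so that their defects are sums of defects of curves
of genus $1$ and~$2$. Over an algebraically closed field our genus-$5$ family
is one that Ohashi~\cite{Ohashi} uses to look for superspecial curves, and he
treats genus $6$ by the same method. Each of our Jacobians is isogenous to a
product of powers of three elliptic curves, with parameters $\alpha$, $\beta$,
and $\alpha\beta$ in a one-dimensional torus.

To make all three elliptic curves have many points at once, we must estimate
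sums over the parameter surface of traces on high symmetric powers. For these
sums to have size about $q$ rather than $q^{3/2}$, a symmetric power of the
third elliptic curve must not occur in the convolution of symmetric powers of
the other two. In Section~\ref{S:convolution} we collect what we need about
convolution, and in Section~\ref{S:hypergeometric} we rule out such
occurrences unless one of the three exponents is small
(Theorem~\ref{T:noconstituent}). In Section~\ref{S:sums} we estimate the sums,
and in Section~\ref{S:defect} we prove Theorem~\ref{T:main}.

\section{Two families of curves with three elliptic factors}
\label{S:families}

Throughout the paper $m$ is either $2$ or $3$, the genus is $g=m+3$, and $q$
is coprime to~$2m$. Choose $\eps=\pm1$ with $q\equiv\eps\bmod 2m$. Let $T$ be
$\Gm$ if $\eps=1$, and the norm-one torus of $\FF_{q^2}/\Fq$ if $\eps=-1$.
Then $T(\Fq)$ is cyclic of order $q-\eps$, so it contains the group $\mu_{2m}$
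of $2m$-th roots of unity. We set $B=T\setminus\mu_{2m}$.

Let $u,v$ be homogeneous coordinates on $\PP^1$ over~$\Fq$. If $\eps=1$ we put
$(X,Y)=(u,v)$, and if $\eps=-1$ we put $(X,Y)=(u+\delta v,\,u+\delta^qv)$ for
some $\delta\in\FF_{q^2}\setminus\Fq$. For $\alpha\in T$ we define binary
forms and linear substitutions by
\begin{align*}
f_\alpha&=\alpha^mX^m+\alpha^{-m}Y^m, & w&=(XY)^{3-m},\\
\rho_\alpha(X,Y)&=(\alpha X,\alpha^{-1}Y), &
\sigma_\alpha(X,Y)&=(\alpha^{-1}Y,\alpha X).
\end{align*}
As families over $T$ these are all defined over~$\Fq$, because when $\eps=-1$
Galois conjugation swaps $X$ with $Y$ and $\alpha$ with~$\alpha^{-1}$. The
form $f_\alpha$ is separable and coprime to $XY$, and $f_\alpha$ is coprime to
$f_\beta$ exactly when $\alpha/\beta\in B$. Also,
$f_\alpha\circ\rho_\beta=f_{\alpha\beta}$.

For $\alpha\in B$ we consider the curves
\[
C_\alpha\colon\ y^2=wf_1f_\alpha
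\qquad\text{and}\qquad
C'_\alpha\colon\ y^2=f_1f_\alpha,
\]
which have genus $2$ and $m-1$. The involution $\sigma_\alpha$ fixes $w$ and
swaps $f_1$ with~$f_\alpha$, so it acts on $C_\alpha$ with $y$ held fixed. Let
$E_\alpha$ be the Jacobian of $C_\alpha/\langle\sigma_\alpha\rangle$. If $m=2$
we let $E'_\alpha=\Jac C'_\alpha$. If $m=3$ then $C'_\alpha=C_\alpha$, and we
let $E'_\alpha=E_\alpha$.

\begin{lemma}
\label{L:square}
The families $E$ and $E'$ are elliptic curves over~$B$. For
$\alpha\in B(\Fq)$ there are isogenies
\[
\Jac C_\alpha\sim E_\alpha^2,\qquad
\Jac C'_\alpha\sim (E'_\alpha)^{m-1},\qquad
E_\alpha\sim E_{1/\alpha},\qquad E'_\alpha\sim E'_{1/\alpha}
\]
defined over~$\Fq$.
\end{lemma}

\begin{proof}
Let $\zeta\in T(\Fq)$ have order $2m$, and put $\rho=\rho_\zeta$. This
substitution changes the signs of $f_1$ and $f_\alpha$, so it also acts on
$C_\alpha$ with $y$ held fixed. Its eigenvalues on regular differentials are
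$\zeta^{\pm1}$, and $\rho^m$ is the hyperelliptic involution. Thus $\rho^2=-1$
on the Jacobian if $m=2$. If $m=3$ then $C_\alpha/\langle\rho^2\rangle$ has
genus~$0$, so $1+\rho^2+\rho^4=0$ on the Jacobian. In both cases $\rho$
generates a copy of the quadratic field $\QQ(\zeta)$. We have
$\sigma_\alpha^2=1$ and $\sigma_\alpha\rho\sigma_\alpha=\rho^{-1}$, so $\rho$
and $\sigma_\alpha$ generate a copy of $M_2(\QQ)$ in which
$(1+\sigma_\alpha)/2$ is an idempotent of rank~$1$. This gives the first
isogeny, and the second follows from it and the definitions. The last two hold
because $\rho_{1/\alpha}$ transforms $f_1f_\alpha$ into $f_{1/\alpha}f_1$.
\end{proof}

Let $U$ be the surface of pairs $(\alpha,\beta)$ such that $\alpha$, $\beta$,
and $\alpha\beta$ all lie in~$B$. For such a pair, let $D_{\alpha,\beta}$ be
the smooth model of the curve
\begin{align*}
y^2&=wf_1f_\alpha\\
z^2&=wf_1f_{1/\beta}.
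\end{align*}

\begin{theorem}
\label{T:family}
For every $(\alpha,\beta)\in U(\Fq)$ the curve $D_{\alpha,\beta}$ has genus
$m+3$, and over $\Fq$ we have
\[
\Jac D_{\alpha,\beta}\sim
E_\alpha^2\times E_\beta^2\times(E'_{\alpha\beta})^{m-1}.
\]
\end{theorem}

\begin{proof}
The forms $wf_1f_\alpha$, $wf_1f_{1/\beta}$, and $f_\alpha f_{1/\beta}$ are
separable, and their product is a square. Therefore $D_{\alpha,\beta}$ is a
geometrically connected $(\ZZ/2\ZZ)^2$-cover of $\PP^1$, and these forms
define its three intermediate double covers. The Jacobian of such a cover is
isogenous to the product of the Jacobians of the intermediate
covers~\cite{KaniRosen}. The first of these is $C_\alpha$, and $\rho_\beta$
identifies the other two with $C_\beta$ and~$C'_{\alpha\beta}$. Now apply
Lemma~\ref{L:square}.
\end{proof}

With $T=\Gm$, the same formulas define $B$, $U$, $E$, and $E'$ over the ring
$\Lambda=\ZZ[1/(2m),\mu_{2m}]$. For either value of $\eps$, the objects
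defined over $\Fq$ become isomorphic over $\Fqbar$ to a geometric fiber of the
objects defined over~$\Lambda$. This will let us settle geometric questions
over~$\CC$.

\section{Interlude on multiplicative convolution}
\label{S:convolution}

In this section and the next we work in the complex topology, with complex
coefficients. Let $\calP$ be the category of perverse sheaves on $\CC^*$ that
are lisse away from the point~$1$. We write $\varphi(P)$ for the space of
vanishing cycles of $P$ at $1$, and $\tau$ for its monodromy operator. The
dimension of $\varphi(P)$ is the Euler characteristic of~$P$. We call $P$
\emph{negligible} if this is $0$, that is, if $P$ is a shifted local system on
all of~$\CC^*$. Let $\Pbar$ be the quotient of $\calP$ by the negligible
objects.

The \emph{convolution} of $P$ and $Q$ is $P*Q=R\mult_*(P\boxtimes Q)$, where
$\mult\colon\CC^*\times\CC^*\to\CC^*$ is the group law. Its perverse
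cohomology is negligible outside degree~$0$, and it makes $\Pbar$ into a
Tannakian category. The dual $P^\vee$ of $P$ is the pullback of the Verdier
dual of $P$ by inversion. These facts are due to Gabber and
Loeser~\cite{GabberLoeser}; see also~\cite[Chapters~2 and~3]{Katz2012},
and~\cite{Kraemer} for the complex case. We will use two invariants of objects
of $\Pbar$, one coming from the point $1$ and one from the points $0$
and~$\infty$.

\subsection{Monodromy at $1$}

\begin{lemma}
\label{L:TS}
The functor $\varphi$ is a fiber functor on $\Pbar$, and $\tau$ is a tensor
automorphism of~$\varphi$.
\end{lemma}

\begin{proof}
The functor $\varphi$ is exact, and it kills precisely the negligible objects.
Over a small disk around $1$, the direct image of $P\boxtimes Q$ does not
change if we restrict the first coordinate to the compact annulus
$1/2\le|s|\le2$. On the fiber over $1$, the complex $P\boxtimes Q$ is locally
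constant near every point other than $(1,1)$. Hence $\varphi(P*Q)$ is the
space of vanishing cycles of $P\boxtimes Q$ at $(1,1)$ for the function
$\log s_1+\log s_2$. The Sebastiani--Thom theorem for constructible
complexes~\cite{Massey} identifies this space with
$\varphi(P)\otimes\varphi(Q)$, and its monodromy with $\tau\otimes\tau$. The
identification is given by the cross product on local cohomology, so it
respects the associativity and commutativity constraints.
\end{proof}

\subsection{Monodromy at $0$ and $\infty$}

Let $j$ be the inclusion of $\CC^*\setminus\{1\}$ into~$\CC^*$. If $\calG$ is
an irreducible local system on $\CC^*\setminus\{1\}$ of rank at least~$2$,
then $P(\calG)=j_*\calG[1]$ is a simple object of $\calP$ that is not
negligible. The next lemma is a topological substitute for the Frobenius
weights used in~\cite[Chapter~16]{Katz2012}. The K\"unneth argument in its
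proof follows Deligne's construction of a fiber
functor~\cite[Chapter~30]{Katz2012}.

\begin{lemma}
\label{L:nu}
Fix $z\in\CC^*$. One can attach to every object $P$ of $\Pbar$ a Laurent
polynomial $\nu_z(P)\in\ZZ[x,x^{-1}]$, whose coefficients are non-negative and
sum to $\dim\varphi(P)$, so that the following statements hold.
\begin{enumerate}
\item We have $\nu_z(P\oplus Q)=\nu_z(P)+\nu_z(Q)$ and
      $\nu_z(P*Q)=\nu_z(P)\nu_z(Q)$.
\item Let $\calG$ be irreducible of rank at least $2$, and let $b>0$. The
      coefficient of $x^{-b}$ \textup{(}respectively, $x^b$\textup{)} in
      $\nu_z(P(\calG))$ is the number of Jordan blocks of size $b$ and
      eigenvalue $z^{-1}$ in the monodromy of $\calG$ along a small
      \textup{(}respectively, large\textup{)} counterclockwise circle
      centered at~$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=\CC[[h]]$, and let $\calL$ be the local system of free rank-$1$
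$A$-modules on $\CC^*$ with monodromy $ze^h$. Let $\iota$ be the inclusion of
$\CC^*$ into~$\CC$, and put
\[
M(P)=H^0(\CC^*,P\otimes\calL),\qquad
M^+(P)=H^0(\CC,\iota_!(P\otimes\calL)).
\]
Define $M^-(P)$ in the same way, extending by zero across $\infty$ instead
of~$0$.

Modulo $h$, the complex $\iota_!(P\otimes\calL)$ is a perverse sheaf on an
affine curve, so its cohomology lies in degrees $-1$ and~$0$. A class in
degree $-1$ is a section of a sheaf with no punctual sections, and it vanishes
near~$0$, so it is zero. Thus $R\Gamma(\CC,\iota_!(P\otimes\calL))$ is
concentrated in degree $0$, where it is free of rank $\dim\varphi(P)$. In
particular $M^+$ is exact and kills negligible objects, and the same is true
of~$M^-$. There are exact sequences
\begin{gather*}
0\to M^+(P)\to M(P)\to Q_0\to0,\\
0\to M^-(P)\to M(P)\to Q_\infty\to0,
\end{gather*}
where $Q_0$ and $Q_\infty$ are the coinvariants of the generic local system of
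$P\otimes\calL$ along the small and the large circle. Each of them is a direct
sum of modules $A/h^bA$, one for each Jordan block of size $b$ and
eigenvalue~$z^{-1}$.

So $M^+(P)$ and $M^-(P)$ are two lattices in $M(P)[1/h]$. Choose a basis
$(e_i)$ of the first such that $(h^{n_i}e_i)$ is a basis of the second, and
set $\nu_z(P)=\sum x^{n_i}$. This is well defined on $\Pbar$ and additive on
direct sums.

To see that it is multiplicative, let $K$ be the exterior product over $A$ of
$\iota_!(P\otimes\calL)$ and $\iota_!(Q\otimes\calL)$, and extend $\mult$ to a
map $\CC^2\to\CC$. The restriction of $R\mult_*K$ to $\CC^*$ is
$(P*Q)\otimes\calL$. We claim that its stalk at $0$ vanishes. For $r<1/4$, the
set $|s_1s_2|<r$ is covered by its open subsets $|s_1|<1/2$ and $|s_2|<1/2$.
On the first subset, and on the intersection of the two, shrinking $s_1$
radially shows that $K$ has the same cohomology as its restriction to $s_1=0$,
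which is zero. The second subset is treated in the same way, and the claim
follows. The K\"unneth formula now gives
$M^+(P*Q)=M^+(P)\otimes_AM^+(Q)$, compatibly with the K\"unneth isomorphism
for $M[1/h]$. The same holds for $M^-$, and this proves~(1).

Finally, let $P=P(\calG)$. Every twist of $\calG$ by a rank-$1$ system has
neither invariants nor coinvariants. The first fact shows that $M(P)$ is
torsion-free. The second shows, by Nakayama's lemma, that
$H^1_c(\CC^*,P\otimes\calL)=0$, so $M(P)$ maps onto $Q_0\oplus Q_\infty$.
Therefore $M(P)=M^+(P)+M^-(P)$, and
\[
Q_0\cong\bigoplus_{n_i<0}A/h^{-n_i}A,\qquad
Q_\infty\cong\bigoplus_{n_i>0}A/h^{n_i}A.
\]
This proves~(2).
\end{proof}

\section{Symmetric powers of hypergeometric systems}
\label{S:hypergeometric}

For $a\in\{1/2,1/3,1/4\}$, let $\calH_a$ be the local system on
$\CC^*\setminus\{1\}$ of solutions of the hypergeometric equation satisfied by
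${}_2F_1(1-a,1/2;1;1-s)$. The exponents of this equation at $s=0$, $1$, and
$\infty$ are
\[ \{0,\ a-1/2\},\qquad\{0,\ 0\},\qquad\{1/2,\ 1-a\}. \]
The system is irreducible because neither $a$ nor $1/2$ is an integer. Its
monodromy at $1$ is a nontrivial unipotent, so the Zariski closure of its
monodromy group contains~$\SL_2$. If $a\ne1/2$, then its monodromy at $0$ and
at $\infty$ has distinct eigenvalues.

\begin{definition}
A local system on $\CC^*\setminus\{1\}$ has \emph{type $(a,k)$} if it is the
tensor product of $\Sym^k\calH_a$ with a rank-$1$ local system on~$\CC^*$.
\end{definition}

A system $\calG$ of type $(a,k)$ is irreducible, and it remains so on every
connected finite cover. If $k\ge1$, then $\varphi(P(\calG))$ is the quotient
of a fiber of $\calG$ by the line fixed by the monodromy at~$1$. So it has
dimension $k$, and $\tau$ acts on it as a single unipotent Jordan block.

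\begin{lemma}
\label{L:periods}
Over $\CC$, the local systems on $B$ with fibers $H^1(E_\alpha,\CC)$ and
$H^1(E'_\alpha,\CC)$ are the pullbacks, by $\alpha\mapsto s=\alpha^{2m}$, of
systems of types $(a,1)$ and $(a',1)$. Here $(a,a')=(1/4,1/2)$ if $m=2$, and
$(a,a')=(1/3,1/3)$ if $m=3$.
\end{lemma}

\begin{proof}
Let $x$ be a constant multiple of $Y/X$ with $x^m=-(Y/X)^m$. Then $C_\alpha$
is the quadratic twist by $\alpha^m$ of the curve
\[ y^2=x^{3-m}(x^m-1)(x^m-s). \]
The twist tensors the cohomology with a rank-$1$ system on $\CC^*$, and every
such system is a pullback from the $s$-line. By the proof of
Lemma~\ref{L:square}, each eigenspace of $\rho$ on $H^1(C_\alpha,\CC)$ is
isomorphic, as a local system, to the self-dual system $H^1(E_\alpha,\CC)$.
The form $dx/y$ lies in one of these eigenspaces. In terms of $\xi=x^m$, its
periods on the displayed curve are constant multiples of the Euler integrals
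\[ \int\xi^{a-1}(\xi-1)^{-1/2}(\xi-s)^{-1/2}\,d\xi, \]
which are sections of~$\calH_a$. We obtain a nonzero map from a rank-$2$
eigenspace in homology to the irreducible system $\calH_a$, and this map must
be an isomorphism. For $m=2$, the same computation on $y^2=(x^2-1)(x^2-s)$
gives the exponent $a'=1/2$.
\end{proof}

We will use the following classification, which Katz proved in order to
determine the monodromy of Kloosterman sheaves.

\begin{theorem}[{\cite[Theorem~11.6]{Katz1988}}]
\label{T:Katz}
Let $\frakg\subseteq\fraksl_k(\CC)$ be a simple Lie algebra that contains a
nilpotent matrix with a single Jordan block. Then $\frakg$ is one of the
following\textup{:} $\fraksl_2$ acting by $\Sym^{k-1}$\textup{;}
$\fraksl_k$\textup{;} $\mathfrak{sp}_k$ with $k$ even\textup{;}
$\mathfrak{so}_k$ with $k$ odd\textup{;} or the exceptional algebra of type
$G_2$ with $k=7$.
\end{theorem}

If $P$ is a semisimple object of $\Pbar$, then its Tannakian group with
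respect to $\varphi$ is reductive. We write $\frakg(P)$ for the derived
algebra of the Lie algebra of this group. If $\tau$ is unipotent on
$\varphi(P)$, then Lemma~\ref{L:TS} shows that $\log\tau\in\frakg(P)$.

\begin{proposition}
\label{P:big}
Let $\calG$ have type $(a,k)$ with $a\ne1/2$ and $k\ge8$, and let
$P=P(\calG)$. Then $\frakg(P)$ is $\fraksl_k$, or $\mathfrak{sp}_k$ with $k$
even, or $\mathfrak{so}_k$ with $k$ odd.
\end{proposition}

\begin{proof}
The nilpotent element $\log\tau$ has a single Jordan block on $\varphi(P)$. By
the Jacobson--Morozov theorem it lies in a copy of $\fraksl_2$ in $\frakg(P)$,
and this copy acts irreducibly. A tensor product of two representations of
$\fraksl_2$ of dimension greater than $1$ is reducible, so $\frakg(P)$ is
simple. By Theorem~\ref{T:Katz}, we need only show that
$\frakg(P)\ne\fraksl_2$.

Suppose that $\frakg(P)=\fraksl_2$. The Tannakian group normalizes this
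algebra, so it lies in the group generated by the scalars and the image
of~$\SL_2$. It therefore acts on $\End\varphi(P)$ through a surjection
onto~$\PGL_2$. It follows that
\[ P*P^\vee\cong W_0\oplus W_1\oplus\dots\oplus W_{k-1}, \]
where $W_i$ corresponds to the irreducible representation of $\PGL_2$ of
dimension $2i+1$. In the representation ring, $W_i$ is a monic polynomial of
degree $i$ in~$W_1$.

Fix $z\in\CC^*$. The monodromy of $\calG$ at $0$ and $\infty$ is semisimple,
so Lemma~\ref{L:nu}(2) shows that all exponents in $\nu_z(P)$ and
$\nu_z(P^\vee)$ lie in $[-1,1]$. Hence all exponents in $\nu_z(W_{k-1})$ lie
in $[-2,2]$. If $\nu_z(W_1)$ were not constant, then $\nu_z(W_{k-1})$ would
have an exponent of absolute value at least $k-1>2$. So $\nu_z(W_1)$ is
constant. Then $\nu_z(P)\nu_z(P^\vee)$ is constant too, and $\nu_z(P)$ is a
monomial.

Now take $z^{-1}$ to be any eigenvalue of the monodromy of $\calG$ at~$0$. We
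find that $\nu_z(P)=kx^{-1}$, so this eigenvalue has multiplicity~$k$. But
there are at least two distinct eigenvalues, and $\calG$ has rank $k+1<2k$.
This is a contradiction.
\end{proof}

\begin{theorem}
\label{T:noconstituent}
For $i=1,2,3$ let $\calG_i$ have type $(a_i,k_i)$. Suppose that $a_1$ and
$a_2$ are different from $1/2$, that $k_1,k_2\ge8$, and that
$2\le k_3<k_1k_2/4$. Then $P(\calG_3)$ is not a composition factor of
$P(\calG_1)*P(\calG_2)$.
\end{theorem}

\begin{proof}
Write $P_i=P(\calG_i)$ and $\frakg=\frakg(P_1\oplus P_2)$. The algebra
$\frakg$ is contained in $\frakg(P_1)\times\frakg(P_2)$ and maps onto both
factors, which are simple. By Goursat's lemma it is either the whole product
or the graph of an isomorphism.

In the first case $\varphi(P_1)\otimes\varphi(P_2)$ is an irreducible
representation of~$\frakg$. Consider the second case. For each algebra listed
in Proposition~\ref{P:big}, the only nontrivial representations of least
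dimension are the standard representation and its dual. So $k_1=k_2=k$, say,
and $\varphi(P_2)$ is isomorphic to $\varphi(P_1)$ or to its dual. Each
nontrivial constituent of the tensor product then has dimension $k^2-1$, or
$k(k\pm1)/2$, or $k(k\pm1)/2-1$. In both cases, every nontrivial irreducible
constituent of $\varphi(P_1)\otimes\varphi(P_2)$ has dimension at least
$k_1k_2/4$.

If $P_3$ were a composition factor of $P_1*P_2$, then $\varphi(P_3)$ would be
a subquotient of this representation, of dimension $k_3<k_1k_2/4$. So $\frakg$
would act trivially on it. This is impossible, because $\log\tau\in\frakg$
acts on $\varphi(P_3)$ as a Jordan block of size $k_3\ge2$.
\end{proof}

\section{Sums of traces}
\label{S:sums}

We now return to~$\Fq$.

\begin{notation}
Let $(E^{(1)},E^{(2)},E^{(3)})$ be any ordering of the three families $E$,
$E$,~$E'$. For $\alpha\in B(\Fq)$, define $t_i(\alpha)\in[-2,2]$ by
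\[ \#E^{(i)}_\alpha(\Fq)=q+1-t_i(\alpha)\sqrt q. \]
Let $\chi_k$ be the polynomial of degree $k$ with
$\chi_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. For a triple
$\mathbf k=(k_1,k_2,k_3)$ of non-negative integers, put
$r(\mathbf k)=(k_1+1)(k_2+1)(k_3+1)$ and
\[
S(\mathbf k)=\sum_{(\alpha,\beta)\in U(\Fq)}
\chi_{k_1}(t_1(\alpha))\,\chi_{k_2}(t_2(\beta))\,\chi_{k_3}(t_3(\alpha\beta)).
\]
\end{notation}

By Lemma~\ref{L:square} we have $t_3(\alpha\beta)=t_3(1/(\alpha\beta))$, so
$S(\mathbf k)$ is a sum over the triples in $B(\Fq)^3$ with product~$1$. In
particular, it does not change if we apply the same permutation to the three
families and to the entries of~$\mathbf k$.

\begin{proposition}
\label{P:sum}
For each ordering of the families there are integers $e(\mathbf k)\ge0$,
defined whenever $(k_1,k_2)\ne(0,0)$, with the following properties.
\begin{enumerate}
\item $|S(\mathbf k)|\le96\,r(\mathbf k)\,q+e(\mathbf k)\,q^{3/2}$.
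\item $\sum_{k_3\ge0}(k_3+1)\,e(k_1,k_2,k_3)\le12(k_1+1)(k_2+1)$.
\item For the ordering $(E,E,E')$, we have $e(\mathbf k)=0$ whenever
      $k_1,k_2\ge8$ and $2\le k_3<k_1k_2/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use $2$-adic sheaves, and we identify $\overline{\QQ}_2$ with~$\CC$. Let
$\calV_i$ be the $k_i$-th symmetric power of the lisse sheaf on $B$ with
fibers $H^1(E^{(i)}_\alpha)$. Let $\calW$ be the restriction of
$\calV_1\boxtimes\calV_2$ to $U$, and let $\pi\colon U\to B$ send
$(\alpha,\beta)$ to $\gamma=\alpha\beta$. All of this makes sense both over
$\Fq$ and over~$\Lambda$.

Over $\Lambda$, the map $\pi$ exhibits $U$ as the complement in $\PP^1_B$ of
the $4m+2$ disjoint sections $0$, $\infty$, $\mu_{2m}$, and $\gamma\mu_{2m}$.
Likewise $B$ is the complement of $2m+2$ disjoint sections
in~$\PP^1_\Lambda$. Both bases are regular with generic point of
characteristic~$0$. In this situation every lisse sheaf is tame along the
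missing sections, and its higher direct images, with and without compact
supports, are lisse and commute with base change; see~\cite[Expos\'e~XIII]{SGA1}
and~\cite[\S4.7]{Katz1980}. Therefore the sheaf
\[ \calM=\text{image of }\bigl(R^1\pi_!\calW\to R^1\pi_*\calW\bigr) \]
is lisse on $B$, and the integer
\[ e(\mathbf k)=\dim H^2_c(B_{\Fqbar},\calM\otimes\calV_3) \]
can be computed over~$\CC$. There $\calV_3$ is self-dual, so
$e(\mathbf k)=\dim\Hom(\calM,\calV_3)$.

On a complex fiber of $\pi$, the system $\calW$ is a tensor product of two
irreducible systems, by Lemma~\ref{L:periods}. Since $(k_1,k_2)\ne(0,0)$, one
of them is ramified at a point where the other is not. Hence
$R^2\pi_!\calW=0$. The fiber has Euler characteristic $-4m$, so
\[ \rank\calM\le\rank R^1\pi_!\calW=4m(k_1+1)(k_2+1). \]
As $k_3$ varies, the systems $\calV_3$ are irreducible and pairwise
non-isomorphic, so (2) follows.

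Next we prove (1). Over $\Fq$, twist each $\calV_i$ by a constant so that it
is pure of weight~$0$, with trace function $\chi_{k_i}\circ t_i$. By the trace
formula, $-S(\mathbf k)$ is the sum over $B(\Fq)$ of the traces of Frobenius
on $R^1\pi_!\calW\otimes\calV_3$. By Deligne's
theorems~\cite[1.8.1 and~3.2.3]{Deligne}, the sheaf $\calM$ is pure of
weight~$1$, and the kernel of $R^1\pi_!\calW\to\calM$, which comes from
inertia invariants at the punctures, has weights at most~$0$. As
$\#B(\Fq)\le q$, the kernel contributes at most $4m\,r(\mathbf k)\,q$ to
$|S(\mathbf k)|$. The sheaf $\calM\otimes\calV_3$ is tame of rank at most
$4m\,r(\mathbf k)$, and $B$ has Euler characteristic $-2m$. So
$H^1_c(B_{\Fqbar},\calM\otimes\calV_3)$ has dimension at most
$(2m+1)\,4m\,r(\mathbf k)$. By~\cite[3.3.1]{Deligne}, the eigenvalues of
Frobenius have absolute value at most $q$ on this group, and at most $q^{3/2}$
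on~$H^2_c$. Since $4m(2m+2)\le96$, we obtain~(1).

For (3) we work over~$\CC$. Let $[2m]$ be the $2m$-th power map, and use
Lemma~\ref{L:periods} to write $\calV_i=[2m]^*\calG_i$, where $\calG_i$ has
type $(a_i,k_i)$ and $a_1=a_2\ne1/2$. Let $\calL$ run through the $2m$
rank-$1$ summands of $[2m]_*\CC$. Pushing forward along
$\alpha\mapsto s=\alpha^{2m}$ in the fibers of $\pi$, we find that
\[ \calM\cong\bigoplus_\calL\,[2m]^*\calM_\calL, \]
where the fiber of $\calM_\calL$ at a point $s'\ne1$ is the image of
$H^1_c\to H^1$ for the local system
$s\mapsto(\calG_1\otimes\calL)_s\otimes(\calG_2)_{s'/s}$ on
$\CC^*\setminus\{1,s'\}$. This image is contained in the first cohomology of
$\CC^*$ with coefficients in the direct image of that system. In other words,
$\calM_\calL$ is a subsystem of the generic local system of the perverse sheaf
that represents $P(\calG_1\otimes\calL)*P(\calG_2)$.

Suppose that $e(\mathbf k)>0$. By adjunction there is a nonzero map
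$\calM_\calL\to\calG_3\otimes\calL'$ for some summands $\calL$ and $\calL'$ of
$[2m]_*\CC$. Then $P(\calG_3\otimes\calL')$ is a composition factor of
$P(\calG_1\otimes\calL)*P(\calG_2)$. Under the hypotheses of (3) this
contradicts Theorem~\ref{T:noconstituent}.
\end{proof}

From now on we use the ordering $(E,E,E')$.

\begin{corollary}
\label{C:total}
Let $K\ge16$ be an integer. Then
\[
\sum_{\mathbf k}r(\mathbf k)\,|S(\mathbf k)|
\le96\,K^9q+864\,K^{9/2}q^{3/2},
\]
where the sum is over the nonzero triples whose entries are all less than~$K$.
\end{corollary}

\begin{proof}
If all three entries of $\mathbf k$ are at least $2\sqrt K$, then they are at
least $8$ and $k_3<K\le k_1k_2/4$. For these triples we apply
Proposition~\ref{P:sum}(1) with $e(\mathbf k)=0$. For each of the other
triples, we first permute the indices so that $k_1$ is the smallest entry and
$k_2$ is the largest. Then $k_1<2\sqrt K$ and $k_2>0$, and we apply
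Proposition~\ref{P:sum}(1) to the permuted ordering.

The terms $96\,r(\mathbf k)\,q$ contribute at most
$96q\sum r(\mathbf k)^2\le96K^9q$ in all. For each of the six permutations,
Proposition~\ref{P:sum}(2) bounds the sum of $r(\mathbf k)e(\mathbf k)$ by
\[
12\sum_{k_1<2\sqrt K}(k_1+1)^2\sum_{k_2<K}(k_2+1)^2
\le12\,(2\sqrt K+1)^3K^3\le144\,K^{9/2}.
\qedhere
\]
\end{proof}

\section{Curves with small defect}
\label{S:defect}

In this section all integrals are taken over $[-2,2]$ with respect to the
Sato--Tate measure $(2\pi)^{-1}\sqrt{4-t^2}\,dt$. The polynomials $\chi_k$ are
orthonormal for this measure. They satisfy $|\chi_k|\le k+1$ on $[-2,2]$, and
$t\chi_k=\chi_{k-1}+\chi_{k+1}$, where $\chi_{-1}=0$. We call a real
polynomial a \emph{density} if it is non-negative on $[-2,2]$ and has
integral~$1$.

\begin{proposition}
\label{P:densities}
Let $K$ be an integer with $16\le K\le q^{1/9}/6$, and let $F_1$, $F_2$, $F_3$
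be densities of degree less than~$K$. Then
\[
0.7\,q^2\le\sum_{(\alpha,\beta)\in U(\Fq)}
F_1(t_1(\alpha))\,F_2(t_2(\beta))\,F_3(t_3(\alpha\beta))\le1.3\,q^2.
\]
\end{proposition}

\begin{proof}
Expand each $F_i$ in terms of the~$\chi_k$. The coefficient of $\chi_k$ is
$\int F_i\chi_k$, which is $1$ when $k=0$ and always has absolute value at
most $k+1$. By Corollary~\ref{C:total}, the sum differs from $\#U(\Fq)$ by at
most
\[ (96\cdot6^{-9}+864\cdot6^{-9/2})\,q^2<0.28\,q^2. \]
Also, $\#U(\Fq)=(q-\eps-2m)(q-\eps-4m)$ lies between $0.99\,q^2$ and $q^2$,
because $q\ge96^9$.
\end{proof}

It remains to choose a density that is concentrated near~$-2$. We use the
classical coefficients of Fej\'er and Korovkin.

\begin{lemma}
\label{L:Fejer}
Let $n\ge2$ and $\eta=2-2\cos(\pi/n)$. There is a density $F$ of degree $2n-4$
such that $(2+t)F/\eta$ is also a density.
\end{lemma}

\begin{proof}
Put $b_k=(-1)^k\sin((k+1)\pi/n)$ and $G=\sum_{k=0}^{n-2}b_k\chi_k$. We have
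$b_{-1}=b_{n-1}=0$ and $b_{k-1}+b_{k+1}=-2\cos(\pi/n)\,b_k$. Therefore
\[
\int tG^2=\sum_{k=0}^{n-2}b_k(b_{k-1}+b_{k+1})=-2\cos(\pi/n)\int G^2,
\]
and we can take $F=G^2/\int G^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
Let $m=g-3$. There are genus-$g$ curves over every finite field, so after
enlarging $c$ we may assume that $q\ge96^9$. Let
$n=\lfloor q^{1/9}/12\rfloor$ and $K=2n$. Then $16\le K\le q^{1/9}/6$ and
$n\ge2q^{1/9}/27$. Take $F$ and $\eta$ from Lemma~\ref{L:Fejer}, so that
\[ \eta\le\pi^2/n^2\le1800\,q^{-2/9}. \]

Give each point $(\alpha,\beta)$ of $U(\Fq)$ the non-negative weight
\[ F(t_1(\alpha))\,F(t_2(\beta))\,F(t_3(\alpha\beta)). \]
By Proposition~\ref{P:densities} the total weight is at least $0.7\,q^2$. Now
apply the proposition again, with one of the three densities replaced by
$(2+t)F/\eta$. We find that each of $2+t_1(\alpha)$, $2+t_2(\beta)$, and
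$2+t_3(\alpha\beta)$ has weighted average at most $1.3\,\eta/0.7<2\eta$.

By Theorem~\ref{T:family},
\begin{multline*}
q+1+2g\sqrt q-\#D_{\alpha,\beta}(\Fq)\\
=\sqrt q\,\Bigl(2\bigl(2+t_1(\alpha)\bigr)+2\bigl(2+t_2(\beta)\bigr)
+(m-1)\bigl(2+t_3(\alpha\beta)\bigr)\Bigr).
\end{multline*}
The weighted average of this quantity is less than $2g\eta\sqrt q$. So there
is a pair $(\alpha,\beta)\in U(\Fq)$ for which the genus-$g$ curve
$D_{\alpha,\beta}$ satisfies
\[ \#D_{\alpha,\beta}(\Fq)\ge q+1+2g\sqrt q-3600\,g\,q^{5/18}. \qedhere \]
\end{proof}

\begin{remark}
Using $F(-t)$ in place of $F(t)$, we obtain in the same way curves of genus
$5$ and $6$ within $O(q^{5/18})$ of the lower bound $q+1-2g\sqrt q$.
\end{remark}

\begin{remark}
Without Theorem~\ref{T:noconstituent}, the second term in
Corollary~\ref{C:total} would have order $K^6q^{3/2}$, and we could take $K$
no larger than about~$q^{1/12}$. With it, the restriction to $K$ of order at
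most $q^{1/9}$ is already imposed by the first term, which corresponds to
square-root cancellation in every $S(\mathbf k)$. To get a smaller exponent by
this method, one would need cancellation among the Frobenius eigenvalues
themselves, or among the sums for different~$\mathbf k$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHLR}
J.~Bergstr\"om, E.~W. Howe, E.~Lorenzo Garc\'\i a, and C.~Ritzenthaler,
\emph{Lower bounds on the maximal number of rational points on curves over
finite fields}, Math. Proc. Cambridge Philos. Soc. \textbf{176} (2024),
213--238.

\bibitem{Deligne}
P.~Deligne, \emph{La conjecture de Weil. II}, Inst. Hautes \'Etudes Sci. Publ.
Math. \textbf{52} (1980), 137--252.

\bibitem{GabberLoeser}
O.~Gabber and F.~Loeser, \emph{Faisceaux pervers $\ell$-adiques sur un tore},
Duke Math. J. \textbf{83} (1996), 501--606.

\bibitem{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
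\textup{(}SGA~1\textup{)}}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{Howe2016}
E.~W. Howe, \emph{Quickly constructing curves of genus $4$ with many points},
Contemp. Math., vol.~663, Amer. Math. Soc., 2016, pp.~149--173;
arXiv:1506.04478.

\bibitem{Howe2017}
E.~W. Howe, \emph{Curves of medium genus with many points}, Finite Fields
Appl. \textbf{47} (2017), 145--160.

\bibitem{KaniRosen}
E.~Kani and M.~Rosen, \emph{Idempotent relations and factors of Jacobians},
Math. Ann. \textbf{284} (1989), 307--327.

\bibitem{Katz1980}
N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque, vol.~79, Soc. Math.
France, 1980.

\bibitem{Katz1988}
N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of
Math. Stud., vol.~116, Princeton Univ. Press, 1988.

\bibitem{Katz2012}
N.~M. Katz, \emph{Convolution and equidistribution: Sato--Tate theorems for
finite-field Mellin transforms}, Ann. of Math. Stud., vol.~180, Princeton
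Univ. Press, 2012.

\bibitem{KatzSarnak}
N.~M. Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and
monodromy}, Amer. Math. Soc. Colloq. Publ., vol.~45, 1999.

\bibitem{Kraemer}
T.~Kr\"amer, \emph{Perverse sheaves on semiabelian varieties}, Rend. Semin.
Mat. Univ. Padova \textbf{132} (2014), 83--102.

\bibitem{Lauter}
K.~Lauter, \emph{The maximum or minimum number of rational points on genus
three curves over finite fields}, with an appendix by J-P.~Serre, Compositio
Math. \textbf{134} (2002), 87--111.

\bibitem{Massey}
D.~B. Massey, \emph{The Sebastiani--Thom isomorphism in the derived category},
Compositio Math. \textbf{125} (2001), 353--362.

\bibitem{Ohashi}
R.~Ohashi, \emph{Generalized Howe curves of genus $4$, $5$, and $6$ with
completely decomposable Jacobians}, arXiv:2604.18074 (2026).

\bibitem{Serre1983}
J-P.~Serre, \emph{Sur le nombre des points rationnels d'une courbe
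alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er. I Math.
\textbf{296} (1983), 397--402.

\bibitem{Serre2020}
J-P.~Serre, \emph{Rational points on curves over finite fields}, Documents
Math\'ematiques, vol.~18, Soc. Math. France, 2020.

\bibitem{Waterhouse}
W.~C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci.
\'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
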